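\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Certification of Weyl fermions from the density profile of an ultracold Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weyl points make the density of a Fermi gas grow as the cube of the chemical potential, and this law has been proposed as their signature in optical Raman lattices. We prove the converse, in a form that tolerates finite temperature and measurement error. For noninteracting fermions in an arbitrary spin-dependent cubic lattice potential, the zero-temperature density in excess of one atom per cell is bounded below by an explicit $5/2$ power law, unless every global minimum of the second band is a type-I Weyl point. The bound is independent of the band gap and needs no tight-binding approximation. Its exponent is optimal, and its coefficient is optimal within a factor of three. It follows that the onset is cubic if and only if the gas is a type-I Weyl semimetal. We then derive an inequality for the density and compressibility at two positions in a trap that no such gas without Weyl points can satisfy. Every type-I Weyl semimetal satisfies it at low temperature, and satisfies a filtered version at any temperature. The required density resolution is, however, very demanding.
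\end{abstract}

\maketitle

\section{Introduction}
The massless chiral fermion introduced by Weyl~\cite{Weyl} appears in a crystal wherever two bands cross linearly in all three directions. Such a crossing carries a unit of Berry flux and survives small periodic perturbations~\cite{Armitage,Nielsen}. Weyl points have been observed in solids~\cite{SYXu} and in photonic crystals~\cite{Lu}.

With cold atoms, a band with only two Weyl points has been realized for bosons in an optical Raman lattice, where the points were located from momentum-resolved spin textures and quench dynamics~\cite{Wang}. Other proposed probes of Weyl points use Landau-Zener tunneling~\cite{He} or long-range density correlations~\cite{Herviou,Tam}. The density response to a synthetic magnetic flux gives access to Chern numbers~\cite{Umucalilar}.

The simplest observable of a trapped Fermi gas is its mean density. Zhu, Wang, and Duan proposed to detect two-dimensional Dirac fermions from the density profile~\cite{Zhu}. Liang, Liu, and Han carried this idea over to the Raman lattice, and showed for its tight-binding model at zero temperature that Weyl points give $n-1\propto\mu^3$~\cite{Liang}. An experiment needs the opposite implication, and needs it for data of finite accuracy. This is not automatic. A Dirac cone, in two or three dimensions, is gapped by an arbitrarily small mass that changes the profile arbitrarily little. The rigorous results that we know address other questions: the effective mass at the bottom of the spectrum~\cite{Kirsch}, the generic shape of band edges~\cite{Tao}, the density of states at high energy~\cite{Morozov}, and the existence of Weyl points for given Hamiltonians~\cite{Lyman}.

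Here we show that at one atom per cell the Weyl profile cannot be imitated. A minimum of the second band that is not a type-I Weyl point always has a direction in which the energy rises at most quadratically, with a curvature that stays bounded as the gap closes. This forces the excess density above a $5/2$ power law. The exponent is familiar from the model of two merging Weyl points~\cite{Roy}. What is new is that it gives a uniform lower bound for all band structures without Weyl points. The criterion of Ref.~\cite{Liang} thereby becomes necessary and sufficient, for any potential with cubic periodicity, and can be turned into a rigorous finite-temperature test.

Section~II specifies the systems considered. Section~III proves the lower bound. Section~IV characterizes the Weyl semimetal by its equation of state and treats the Raman lattice. Section~V gives the finite-temperature tests and their requirements, and Sec.~VI concludes. A geometric inequality is proved in the Appendix.

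\section{Model}
We set $\hbar$, $k_B$ and the lattice constant to one, and consider noninteracting fermions with
\begin{equation}
H=\frac{\mathbf{p}^2}{2m}+U(\mathbf{r}).\label{H}
\end{equation}
Here $U$ is any bounded Hermitian matrix in spin space that is invariant under the three unit translations, possibly combined with mutually commuting spin rotations. An example is the Raman lattice~\cite{Liang,WangLiu},
\begin{align}
U={}&V_0(\cos^2\pi x+\cos^2\pi y+\cos^2\pi z)+h\sigma_z\notag\\
&+M_0\sin\pi z\,(\sin\pi x\cos\pi y\,\sigma_x+\cos\pi x\sin\pi y\,\sigma_y),
\end{align}
for which each translation is combined with $\sigma_z$. The Bloch Hamiltonian $H(\bk)=(\mathbf{p}+\bk)^2/2m+U$ has Lipschitz continuous bands $\eps_1\le\eps_2\le\cdots$ on the Brillouin zone, a torus of side $2\pi$.

Only two constants enter our bounds. The first is a curvature $K$ such that, with $\bJ=\nabla_\bk H$,
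\begin{equation}
H(\bk+\bq)\le H(\bk)+\bq\cdot\bJ(\bk)+\tfrac12Kq^2.\label{K}
\end{equation}
For Eq.~(\ref{H}) this is an equality with $K=1/m$, whatever the potential. It is the identity behind the $f$-sum rule. Finite-range tight-binding models with at least two bands are covered as well, with $K$ a bound on $\|\partial_\be^2H\|$ for unit vectors $\be$. The tight-binding limit of the Raman lattice is $H(\bk)=\bd\cdot\boldsymbol\sigma$ with~\cite{Liang}
\begin{equation}
d_{x,y}=-2t_{\rm so}\sin k_{x,y},\quad d_z=h-2t\sum_i\cos k_i .\label{TB}
\end{equation}
We take $t,t_{\rm so}>0$, so that $K=2\max(t,t_{\rm so})$.

The second constant bounds the group velocity,
\begin{equation}
|\nabla\eps_2|\le v\quad\text{almost everywhere on }\{\eps_2<W\}.\label{v}
\end{equation}
The cutoff $W$ must lie above the energies in use and may be infinite. A valid $v$ follows from $K$ alone. Let $\Sigma_j=\eps_1+\cdots+\eps_j$, and let $\mathbf g$ be the trace of $\bJ$ over the lowest $j$ states at $\bk$. The variational principle gives
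\begin{equation}
\Sigma_j(\bk+\bq)\le\Sigma_j(\bk)+\bq\cdot\mathbf g+\tfrac12jKq^2 .
\end{equation}
Thus $\mathbf g=\nabla\Sigma_j$ wherever the gradient exists. Taking for $\bq$ the six shortest reciprocal lattice vectors shows that $|g_i|\le j\pi K$. Since $\eps_2=\Sigma_2-\Sigma_1$, we may always use $v=3\sqrt3\pi K$ and $W=\infty$. With this choice our general results involve only the atomic mass and the lattice constant. Any better knowledge of $v$ strengthens them.

The number of states per cell below $E$, in excess of one, is
\begin{equation}
X(E)=\sum_b\frac{{\rm vol}\{\bk:\eps_b(\bk)\le E\}}{(2\pi)^3}-1 .
\end{equation}
It is nondecreasing and right continuous. We define
\begin{equation}
E_0=\inf\{E:X(E)>0\},\qquad E_c=\min_\bk\eps_2(\bk).
\end{equation}
Then $E_c\le E_0$ and $X(E_0)\ge0$. In an insulator $E_0=E_c$ is the upper end of the density plateau. At temperature $T$ the excess density $\delta n=n-1$ is
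\begin{equation}
\delta n(\mu)=\int X(E)\rho_T(E-\mu)\,dE,\label{eos}
\end{equation}
where $\rho_T(u)=1/[4T\cosh^2(u/2T)]$. We write $\kappa=dn/d\mu$.

\section{Energy band structure}
Suppose that $\eps_1=\eps_2<\eps_3$ at $\bk_0$. On the degenerate pair, $\bq\cdot\bJ$ has the form $\bw\cdot\bq+(M\bq)\cdot\boldsymbol\sigma$ with a real $3\times3$ matrix $M$. The point is a type-I Weyl point~\cite{Soluyanov} if
\begin{equation}
|\bw\cdot\bq|<|M\bq|\quad\text{for all }\bq\ne0.\label{typeI}
\end{equation}
Then $M$ is invertible and the chirality is ${\rm sgn}\det M$. Below, ``minimum'' always means global minimum.

We first establish an alternative. \emph{If a minimum $\bk_0$ of $\eps_2$ is not a type-I Weyl point, there is a unit vector $\be$ with}
\begin{equation}
\eps_2(\bk_0+s\be)\le E_c+\tfrac12Ks^2\quad\text{for all }s\ge0.\label{soft}
\end{equation}

For any two-dimensional trial space $\Pi$, Eq.~(\ref{K}) and the min-max principle give
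\begin{equation}
\eps_2(\bk_0+\bq)\le\lambda(\bq)+\tfrac12Kq^2,\label{minmax}
\end{equation}
where $\lambda(\bq)$ is the larger eigenvalue of $H(\bk_0)+\bq\cdot\bJ$ projected on $\Pi$. It suffices to find $\Pi$ and $\be$ with $\lambda(s\be)\le E_c$ for $s\ge0$. There are three cases.

(a) Let $\eps_1<\eps_2$ at $\bk_0$, and let $\Pi$ be spanned by corresponding eigenstates. Then $\lambda=E_c+\bq\cdot\bJ_{22}+O(q^2)$. Because $\bk_0$ is a minimum, Eq.~(\ref{minmax}) forces $\bJ_{22}=0$. The condition $\be\cdot\bJ_{12}=0$ consists of two real linear equations in three unknowns, as in the counting of von Neumann and Wigner~\cite{vNW}, so it has a unit solution. Choose its sign so that $\be\cdot\bJ_{11}\le0$. Along $\be$ the projected matrix is ${\rm diag}(\eps_1+s\,\be\cdot\bJ_{11},E_c)$, and $\lambda=E_c$.

(b) Let $\eps_1=\eps_2<\eps_3$, and let $\Pi$ be the degenerate pair. Then $\lambda=E_c+\bw\cdot\bq+|M\bq|$. If Eq.~(\ref{typeI}) fails for some $\bq$, one of the directions $\pm\bq$ has $\lambda\le E_c$.

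(c) Let $\eps_1=\eps_2=\eps_3$, and take any $\be$. Projected on three of the degenerate states, $\be\cdot\bJ$ has two nonpositive eigenvalues, after reversing $\be$ if necessary. Their eigenvectors span a suitable $\Pi$.

This proves Eq.~(\ref{soft}). Repulsion from the first band can make the curvature of $\eps_2$ arbitrarily large in two directions, but not in the third.

The soft direction leads to our basic inequality. \emph{If some minimum of $\eps_2$ is not a type-I Weyl point, then}
\begin{equation}
X(E_0+\omega)\ge c\,\omega^{5/2},\qquad c=\frac{\sqrt2}{15\pi^2v^2\sqrt K},\label{bound}
\end{equation}
\emph{for all $0<\omega\le\Lambda\equiv\min(K/2,v/3)$ with $E_0+\omega\le W$.} The bands may be separated, touch or overlap.

Since $c\Lambda^{5/2}\le1/(135\pi^2)$, we may assume $X(E_0+\omega)\le1/2$. For $0<b<\omega$ let $S_b=\{\bk:\eps_2<E_0+b\}$. Both bands are occupied on $S_b$, so it fills at most $3/4$ of the zone. By Eqs.~(\ref{v}) and (\ref{soft}), $S_b$ contains the convex body $B$ of points $\bk_0+s\be+\bq_\perp$ with $\bq_\perp\perp\be$ and
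\begin{equation}
0<s<s_0=\sqrt{2b/K},\qquad vq_\perp<b-\tfrac12Ks^2 .
\end{equation}
As $s_0\le1$ and $b/v\le1/3$, this body fits in a unit ball. Its surface area is at least
\begin{equation}
A_b=\frac{2\pi}{v}\int_0^{s_0}\Big(b-\frac{Ks^2}{2}\Big)ds=\frac{4\pi bs_0}{3v}<2 .
\end{equation}
Let $P$ denote boundary area. The Appendix shows that if $S$ fills at most $3/4$ of the zone and contains a convex body $B$ that fits in a unit ball, then
\begin{equation}
P(S)\ge\min\{P(B),2\}.\label{area}
\end{equation}
Hence $P(S_b)\ge A_b$. Using $X(E_0)\ge0$, Eq.~(\ref{v}) and the coarea formula~\cite{Maggi}, we obtain
\begin{align}
(2\pi)^3X(E_0+\omega)&\ge{\rm vol}\{E_0<\eps_2<E_0+\omega\}\notag\\
&\ge\frac1v\int_0^\omega P(S_b)\,db.\label{coarea}
\end{align}
Inserting $A_b$ gives $8\sqrt2\pi\omega^{5/2}/(15v^2\sqrt K)$ on the right, which is Eq.~(\ref{bound}).

\section{Identification of Weyl fermions}
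We call the gas a type-I Weyl semimetal if $\max\eps_1=\min\eps_2$ and every minimum of $\eps_2$ is a type-I Weyl point. Taking $W>E_0$, we now show that \emph{the following statements are equivalent:}
\begin{enumerate}
\item[(i)] $\liminf_{\omega\to0^+}X(E_0+\omega)/\omega^{5/2}<c$;
\item[(ii)] \emph{the gas is a type-I Weyl semimetal;}
\item[(iii)] $X(E_0+\omega)=C\omega^3[1+o(1)]$ \emph{as $\omega\to0^+$, for some $C>0$.}
\end{enumerate}
In particular, an onset exponent is either at most $5/2$ or exactly $3$.

Assume (i). By Eq.~(\ref{bound}), every minimum of $\eps_2$ is a type-I Weyl point. By monotonicity, $X(E_0)=0$. If $E_c<E_0$, all the sets $S_b$ would contain one fixed ball. Equations~(\ref{area}) and (\ref{coarea}) would then make $X(E_0+\omega)$ grow at least linearly, contrary to (i). Thus $E_c=E_0$. The minima of $\eps_2$ are isolated by Eq.~(\ref{typeI}), hence finite in number, so only the first band contributes to $X(E_0)$. Then $X(E_0)=0$ and continuity require $\eps_1\le E_0$ everywhere, which proves (ii).

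Assume (ii). The first band is full at $E_c$, and $\eps_3$ stays a positive distance above $E_c$. Near each Weyl point, $\eps_2=E_c+\bw\cdot\bq+|M\bq|+O(q^2)$. The region $\bw\cdot\bq+|M\bq|\le\omega$ is an ellipsoid. In the variable $M\bq$ it has one semiaxis $\omega/(1-\tau^2)$ and two semiaxes $\omega/\sqrt{1-\tau^2}$, where $\tau=|(M^T)^{-1}\bw|<1$. Summing over the $N_W$ Weyl points gives (iii) with $E_0=E_c$ and
\begin{equation}
C=\frac1{6\pi^2}\sum_{j=1}^{N_W}\frac{1}{|\det M_j|(1-\tau_j^2)^2}.\label{C}
\end{equation}
This is the standard direction of the argument. Finally, (iii) implies (i).

The coefficient also limits the number of Weyl points. Each ellipsoid contains a ball of radius $\omega/v$, so
\begin{equation}
N_W\le6\pi^2v^3C.\label{count}
\end{equation}
The chiralities sum to zero~\cite{Nielsen}, so $N_W$ is even. A cubic onset with $6\pi^2v^3C<4$ therefore certifies exactly two Weyl points, of opposite chirality.

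Consider now the model~(\ref{TB}). It has $N_W=2$ for $2t<|h|<6t$ and $N_W=4$ for $|h|<2t$~\cite{Liang}. The points lie at $k_z=\pm k_W$, with $|\cos k_W|=\big||h|-4t\big|/2t$ and $|h|/2t$, respectively. Equation~(\ref{C}) gives
\begin{equation}
C=\frac{N_W}{48\pi^2t_{\rm so}^2t\sin k_W},
\end{equation}
which is $N_W$ times the single-cone coefficient of Ref.~\cite{Liang}. For $t_{\rm so}=t$ one can let $v\to2t$ as $W\to0$. Equation~(\ref{count}) then fixes $N_W=2$ throughout $\big||h|-4t\big|<\sqrt3\,t$.

At $|h|=6t$ the bands touch at $g=1$ point, and at $|h|=2t$ at $g=3$ points. Near each of them put $q_{x,y}=\omega p_{x,y}$ and $q_z=\sqrt\omega\,p_z$. The region $|\bd|\le\omega$ stays bounded in $\mathbf p$ and tends to $4t_{\rm so}^2(p_x^2+p_y^2)+t^2p_z^4\le1$, which has volume $2\pi/(5t_{\rm so}^2\sqrt t)$. Therefore
\begin{equation}
X(\omega)=\frac{g\,\omega^{5/2}}{20\pi^2t_{\rm so}^2\sqrt t}\,[1+o(1)].\label{crit}
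\end{equation}
This agrees with the known $|E|^{3/2}$ density of states at a merging point~\cite{Roy}. It replaces the quadratic law given for these fields in Ref.~\cite{Liang}, where the $q_z^2$ term is dropped. For $h=6t$ and $t_{\rm so}\le t$ we have $K=2t$, and $v\to2t_{\rm so}$ as $W\to0$. The coefficient in Eq.~(\ref{crit}) is then $3c$. Thus the exponent in Eq.~(\ref{bound}) cannot be improved, and $c$ cannot be increased by more than a factor of three.

Some condition on the filling is necessary. With four anticommuting $4\times4$ Dirac matrices, the Hamiltonian $\sum_i\Gamma_i\sin k_i+\Gamma_4[\Delta+\sum_i(1-\cos k_i)]$ has a cubic onset at two atoms per cell when $\Delta=0$. It is an insulator for every $\Delta>0$, with $K$ and $v$ independent of $\Delta$.

Well separated lower bands, on the other hand, do no harm. Suppose that they lie at least $G$ below $E_c$, and that $\|\be\cdot\bJ\|\le u$ on the states of energy at most $E_c$. Add them to the trial space, and let $\alpha$ and $\beta$ be the norms of the components of a normalized trial state in these bands and in $\Pi$. The expectation of $H(\bk_0)-E_c+s\,\be\cdot\bJ$ is at most $-(G-us)\alpha^2+2us\alpha\beta$, and also at most $us$. The first estimate for $us\le G/2$ and the second for $us>G/2$ bound it by $2u^2s^2/G$. Equation~(\ref{bound}) then holds for the two bands above the filled ones, with $K$ replaced by $K+4u^2/G$.

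\section{Experimental detection}
In the local density approximation, a trap $V_{\rm tr}$ scans the equation of state through $\mu=\mu_0-V_{\rm tr}(\mathbf r)$~\cite{Zhu,Liang}. The profile gives $\delta n$, and its slope gives $\kappa$. Let $\delta n_j$ and $\kappa_j$ be their values at two positions with chemical potentials $\mu_1$ and $\mu_2$, at a known temperature $T$.

The test is as follows. \emph{Suppose that $\delta n_1>T\kappa_1$, and define}
\begin{equation}
E_*=\mu_1+T\ln\frac{\delta n_1+T\kappa_1}{\delta n_1-T\kappa_1},\qquad y=\mu_2-E_*.\label{Estar}
\end{equation}
\emph{If $0<y\le\Lambda/2$, $\mu_2+y\le W$ and}
\begin{equation}
\delta n_2+T\kappa_2<c\,y^{5/2}\tanh\frac{y}{2T},\label{test}
\end{equation}
\emph{then every minimum of $\eps_2$ is a type-I Weyl point.} In particular the gap is exactly zero, and not just smaller than $T$.

We first show that $E_0\le E_*$. The function $X$ is nonpositive below $E_0$ and nonnegative above it. Hence
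\begin{equation}
X(E)\Big[\tanh\frac{E-\mu_1}{2T}-\tanh\frac{E_0-\mu_1}{2T}\Big]\ge0 .\label{sign}
\end{equation}
Multiply by $\rho_T(E-\mu_1)$, integrate, and use $-T\rho_T'(u)=\rho_T(u)\tanh(u/2T)$. This gives
\begin{equation}
T\kappa_1\ge\delta n_1\tanh\frac{E_0-\mu_1}{2T},
\end{equation}
which is equivalent to $E_0\le E_*$.

Next we account for thermally excited holes. Let $E$ and $E'$ be independent variables with probability density $\rho_T(E-\mu_2)$ and distribution function $F$. Then $F(1-F)=T\rho_T$. Writing $[a]_+=\max(a,0)$, we have
\begin{equation}
\big\langle[X(E)-X(E')]_+\big\rangle=\int F(1-F)\,dX=T\kappa_2.\label{gini}
\end{equation}
Jensen's inequality for the average over $E'$ gives $\langle[X-\delta n_2]_+\rangle\le T\kappa_2$. Since $\delta n_2\ge\delta n_1>0$,
\begin{equation}
\langle[X]_+\rangle\le\delta n_2+T\kappa_2.\label{upper}
\end{equation}

Finally, suppose that some minimum is not a type-I Weyl point. Equation~(\ref{bound}) and $E_0\le E_*$ give $X(E_*+\omega)\ge c\omega^{5/2}$ for $0<\omega\le2y$. By convexity and the evenness of $\rho_T$,
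\begin{equation}
\langle[X]_+\rangle\ge c\!\int_{-y}^{y}\!(y+u)^{5/2}\rho_T(u)\,du\ge c\,y^{5/2}\tanh\frac y{2T}.\label{lower}
\end{equation}
Equations~(\ref{upper}) and (\ref{lower}) contradict Eq.~(\ref{test}), which proves the test. Error bars are included by using a lower bound for $\delta n_1$ and upper bounds for $\kappa_1$, $\delta n_2$ and $\kappa_2$.

Conversely, \emph{every type-I Weyl semimetal passes the test at sufficiently low temperature.} By (iii), we can fix a small $\omega$ such that $X(E_0+2\omega)<c\omega^{5/2}$ and $X$ is continuous at $\mu_1=E_0+\omega$ and $\mu_2=E_0+2\omega$. As $T\to0$, we have $\delta n_j\to X(\mu_j)>0$, and $T\kappa_j\to0$ by Eq.~(\ref{gini}). Thus $y\to\omega$, and Eq.~(\ref{test}) holds.

Temperature can also be traded for precision, by a Fourier deconvolution. Let $G_\sigma$ be the normalized Gaussian of standard deviation $\sigma$, and set
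\begin{equation}
L(u)=\frac1{2\pi T}\int_{-\pi T}^{\pi T}G_\sigma(u+is)\,ds .
\end{equation}
The Fourier transform of $L$ is $e^{-\sigma^2\xi^2/2}\sinh(\pi T\xi)/(\pi T\xi)$, and that of $\rho_T$ is $\pi T\xi/\sinh(\pi T\xi)$. The filtered profile is therefore exactly $L*\delta n=G_\sigma*X$. Denote its values and slopes by $\delta\tilde n_j$ and $\tilde\kappa_j$, and suppose $\delta\tilde n_1>0$.

The proof above carries over with three changes. The bracket in Eq.~(\ref{sign}) becomes $E-E_0$. In Eq.~(\ref{gini}) we use $F(1-F)\le\sqrt{\pi/2}\,\sigma G_\sigma$. In Eq.~(\ref{lower}) the hyperbolic tangent becomes an error function. The test now has $E_*=\mu_1+\sigma^2\tilde\kappa_1/\delta\tilde n_1$ and reads
\begin{equation}
\delta\tilde n_2+\sqrt{\frac\pi2}\,\sigma\tilde\kappa_2<c\,y^{5/2}\,{\rm erf}\frac{y}{\sqrt2\sigma}.\label{filtered}
\end{equation}
Letting $\sigma\to0$ in place of $T\to0$ shows that \emph{every type-I Weyl semimetal passes this test at any temperature, for small enough $\sigma$.} Since $L$ and $L'$ are integrable, a nonzero uniform error in the profile is tolerated. The cost is an amplification of the error in $\delta\tilde n_j$ by up to $\int|L|\le e^{\pi^2T^2/2\sigma^2}$.

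A more sensitive test exists if the Hamiltonian is known to have the form $\bd(\bk)\cdot\boldsymbol\sigma$, as in Eq.~(\ref{TB}). The function $\bd$ is arbitrary, except that $|\partial_\be^2\bd|\le K$ everywhere and $|\partial_\be\bd|\le v$ at the minima of $|\bd|$. With $z=\cosh(\mu/T)$,
\begin{equation}
\gamma\equiv\frac{\delta n(\mu)}{\sinh(\mu/T)}=\int\frac{d^3k}{(2\pi)^3}\frac1{\cosh(|\bd|/T)+z}.
\end{equation}
For $0<\mu_1<\mu_2$, the ratio of the integrand at $z_1$ to that at $z_2$ decreases with $|\bd|$. Bounding it by its value at $\min|\bd|$ gives $\min|\bd|\le\Delta_*$, where
\begin{equation}
\cosh\frac{\Delta_*}{T}=\frac{z_2\gamma_2-z_1\gamma_1}{\gamma_1-\gamma_2}.
\end{equation}
At a minimum that is not a Weyl point, the Jacobian matrix of $\bd$ has a null vector $\be$, and its range is orthogonal to $\bd$. Taylor's theorem gives
\begin{equation}
|\bd(\bk_0+\bq)|\le\mathcal E(\bq)\equiv\sqrt{\Delta_*^2+v^2q_\perp^2}+\tfrac12Kq^2 .
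\end{equation}
Weyl points are therefore certified by a third density, at any $\mu_3>0$, that obeys
\begin{equation}
\gamma_3<\int_{q<\pi}\frac{d^3q}{(2\pi)^3}\frac1{\cosh(\mathcal E/T)+z_3}.\label{two}
\end{equation}

We close with estimates of what the unfiltered tests require. Unlike the statements above, these are leading-order estimates. They keep only the cubic term in $X$, so that $\delta n=C(\mu^3+\pi^2T^2\mu)$ with $\mu$ measured from the node energy.

In Eq.~(\ref{test}), the choice $\mu_1=2T$ gives $E_*\approx4.13T$. With $\mu_2=30T$ the test succeeds for $T\lesssim(c/C)^2/80$. In Eq.~(\ref{two}), the choice $\mu_{1,2,3}=T,2T,8T$ gives $\Delta_*\approx2.9T$. Neglecting $Kq_\perp^2$ and thermal broadening on the right side, the condition becomes
\begin{equation}
\delta n_3<2c\,(\mu_3-\Delta_*)^{3/2}\big(\mu_3+\tfrac32\Delta_*\big),
\end{equation}
or $T\lesssim0.23(c/C)^2$.

For $h=4t$, $t_{\rm so}=t$ and $v\approx2t$ we have $(c/C)^2\approx0.16t$. The two temperatures are then about $0.002t$ and $0.04t$, and both scale as $v^{-4}$ with the assumed velocity bound. The second is comparable to the temperature reported for a two-dimensional Hubbard gas~\cite{MXu}. However, the excess densities to be resolved there are only $10^{-6}$ to $10^{-4}$ per cell, and we do not claim that present imaging can do this.

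Near the transition, at $h=6t-\eta$, one has $C\propto\eta^{-1/2}$, so both temperatures are proportional to $\eta$. No density test of fixed relative accuracy can have a better scaling. Indeed, the levels of the insulator at $h=6t+\eta$ differ from those at $6t-\eta$ by at most $2\eta$. Since $|\rho_T'|\le\rho_T/T$ and $\delta n(0)=0$ in both systems, their $\kappa$ and $\delta n$ agree within a factor $e^{2\eta/T}$ at every $\mu$.

\section{Conclusion}
At one atom per cell, a cubic onset of the density is equivalent to a type-I Weyl semimetal, for any spin-dependent cubic lattice potential. Band structures without Weyl points obey a $5/2$ power bound that is uniform in the gap. As a result, a profile measured with finite accuracy at nonzero temperature can prove that two bands touch exactly, without momentum resolution, spin resolution or synthetic flux. The profile does not locate the Weyl points, and the precision needed is high. Our proofs assume noninteracting atoms in equilibrium and, in a trap, the local density approximation. Whether a similar bound holds with interactions remains open.

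\appendix
\section{Area of the Fermi surface}
We prove Eq.~(\ref{area}). Here $P$ is the perimeter in the sense of geometric measure theory, and $|S|$ is the volume. We use three standard facts~\cite{Maggi}:
\begin{itemize}
\item The symmetric difference of $S$ and $S+\mathbf a$ has volume at most $\int_{\partial S}|\mathbf a\cdot\mathbf n|\,dA$, where $\mathbf n$ is the normal.
\item A bounded set in $\mathbb R^3$ has at least the perimeter of any convex body inside it.
\item Cutting a set along almost any level surface of a distance function adds the area of the cut to the perimeter of each piece.
\end{itemize}

We first derive an isoperimetric inequality on the torus by averaging over translations, a method due to Coulhon and Saloff-Coste~\cite{CSC}. Let $|S|\le(2\pi)^3/2$, and let $\mathbf a$ be uniform in a centered cube of side $\ell=(2|S|)^{1/3}\le2\pi$. The mean overlap of $S$ and $S+\mathbf a$ is at most $|S|^2/\ell^3=|S|/2$. Their symmetric difference therefore has mean volume at least $|S|$. Since $\langle|\mathbf a\cdot\mathbf n|\rangle\le\ell/\sqrt{12}$, we find
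\begin{equation}
P(S)\ge c_0|S|^{2/3},\qquad c_0^3=12\sqrt3 .\label{iso}
\end{equation}

Now let $S$ and $B$ be as in Eq.~(\ref{area}), and suppose that $P(S)<\min\{P(B),2\}$. If $S$ filled more than half of the zone, Eq.~(\ref{iso}) for its complement, whose volume is at least $2\pi^3$, would give $P(S)>2$. So Eq.~(\ref{iso}) applies to $S$ and its subsets, and
\begin{equation}
|S|^{1/3}<\sqrt{2/c_0}.\label{small}
\end{equation}

The remaining step adapts the usual density estimate for minimal surfaces. For $0<r<2$ let $B_r$ be the set of points within distance $r$ of $B$. It lies in a ball of radius $3<\pi$, so it can be regarded as a subset of $\mathbb R^3$. The volume $Q(r)=|S\setminus B_r|$ is absolutely continuous. For almost every $r$, the cut $S\cap\partial B_r$ has area $-Q'(r)$, and $P(S)=P_{\rm in}+P_{\rm out}$ splits into the parts inside and outside $B_r$.

Since $S\cap B_r$ contains $B$,
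\begin{equation}
P_{\rm in}-Q'\ge P(B)>P_{\rm in}+P_{\rm out}.
\end{equation}
Thus $-Q'>P_{\rm out}\ge0$, so $Q$ is strictly decreasing and hence positive on $(0,2)$. Applying Eq.~(\ref{iso}) to $S\setminus B_r$ gives
\begin{equation}
c_0Q^{2/3}\le P_{\rm out}-Q'<-2Q',
\end{equation}
that is, $(Q^{1/3})'<-c_0/6$. Integration over $(0,2)$ yields $|S|^{1/3}\ge c_0/3$. Together with Eq.~(\ref{small}) this requires $c_0^3<18$, whereas $12\sqrt3>20$. The contradiction proves Eq.~(\ref{area}).

\end{document}
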